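# A short proof of the structure theorem for C\*-Segal algebras with order unit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kauppi and Mathieu proved that an order unit C\*-Segal algebra $(A,u)$ in a C\*-algebra $C$ has the form $u^{1/2}Du^{1/2}$ for a space $D$ of multipliers of $C$. They also computed its approximate ideal and its multiplier module. We give a short, self-contained proof of the full theorem. One application of the closed graph theorem gives $Cu^{1/2}=u^{1/2}C$, and the structure of $A$ is read off from this identity. The argument also describes ideals with an order unit that carry no complete norm. We add a short proof of the companion theorem on weighted C\*-algebras.

## 1. The theorem and what is new

Throughout, $C$ is a nonzero C\*-algebra, $M(C)$ is its multiplier algebra, and $\|\cdot\|$ is the C\*-norm. For sets $X$ and $Y$, we write $XY=\{xy:x\in X,\ y\in Y\}$, and $X_h$ for the self-adjoint part of $X$. An element $u\in C_+$ is *strictly positive* if $\omega(u)>0$ for every state $\omega$ of $C$. The following definitions are those of [KM].

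A *C\*-Segal algebra in $C$* is a Banach algebra $(A,\|\cdot\|_A)$ that is continuously embedded in $C$ as a dense two-sided ideal. Let $u\in A_+=A\cap C_+$. It is an *order unit* if every $a\in A_h$ satisfies $-lu\le a\le lu$ for some $l>0$. The pair $(A,u)$ is an *order unit C\*-Segal algebra* if $A^*=A$, $u$ is an order unit, and

$$\|a\|_A=\inf\{l>0:-lu\le a\le lu\}\qquad(a\in A_h).$$

The *multiplier module* $M_C(A)$ consists of the pairs $(m_l,m_r)$ of maps $C\to A$ such that

$$m_l(xy)=m_l(x)y,\qquad m_r(xy)=xm_r(y),\qquad xm_l(y)=m_r(x)y\qquad(x,y\in C).$$

The *approximate ideal* is $E_A=A\widetilde A_M$, where $\widetilde A_M$ is the completion of $A$ in the norm

$$\|a\|_M=\sup_{\|b\|_A\le1}\max\{\|ab\|_A,\|ba\|_A\}.$$

**Theorem A** (Kauppi–Mathieu [KM, Theorem 3.12]). *Let $A$ be a C\*-Segal algebra in $C$, let $u\in A_+$ be strictly positive, and put $v=u^{1/2}$. The following are equivalent.*

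*(a) $(A,u)$ is an order unit C\*-Segal algebra.*

*(b) There is a self-adjoint $C$-subbimodule $D$ of $M(C)$, containing $C$ and $1$, such that $A=vDv$ and $\|vdv\|_A=\|d\|$ for all $d\in D_h$.*

*If they hold, then $E_A=vCv$ and $M_C(A)=vM(C)v$.*

### The previous proof

The only earlier proof I know is the original one. (I have not been able to consult the sequel [KMa].) It rests on a general theory of $E_A$, which uses:

- Barnes's theorem that a Segal algebra is a Banach bimodule;
- the Cohen–Hewitt factorization theorem;
- a lower bound for arbitrary algebra norms on a C\*-algebra.

After a lemma on order norms, it proceeds in seven steps. Steps 1–3 prove $E_A=vCv$ by a Cauchy sequence construction, a density argument in $A$, and a comparison of norms. Step 4 deduces $Cv=vC$. Step 5 builds a double centralizer by hand to compute $M_C(A)$. Steps 6 and 7 recover $A$ from $M_C(A)$.

### What is new

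We prove $Cv=vC$ first and directly. The map $c\mapsto v^{-1}cv$ is bounded because its graph is closed. It sends the dense subspace $vC$ into $C$, so it sends all of $C$ into $C$.

This makes the three results listed above unnecessary, along with the general theory of $E_A$, both approximation arguments in $A$, and the construction of a double centralizer. No result of [KM] is used. The proof also shows that the algebraic conclusions do not depend on a norm on $A$ (Corollary 4).

The identity $Cv=vC$ and the map $c\mapsto v^{-1}cv$ already occur in [KM], as consequences of $E_A=vCv$. Lemma 1 below is a standard two-sided form of Douglas's factorization lemma [D], and the closed graph argument in Lemma 2 follows the idea of his proof. Testing the multiplier property against a strictly positive element, as in Lemma 3, is also standard; see for instance [B, Lemma 2.1].

## 2. Standard facts

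Represent $C$ faithfully and nondegenerately on a Hilbert space $H$. Let $(e_\lambda)$ be an approximate unit of positive contractions in $C$, so that $e_\lambda\to1$ strongly. We use two textbook facts.

**(F1)** $M(C)=\{m\in B(H):mC\cup Cm\subseteq C\}$. Every pair of maps $L,R:C\to C$ with $xL(y)=R(x)y$ for all $x,y$ has the form $L(c)=mc$, $R(c)=cm$ for a unique $m\in M(C)$. See [P, §3.12].

**(F2)** If $u\in C_+$ is strictly positive, then $uC$ is dense in $C$. See [L, Lemma 6.1].

Since $A\subseteq C$, (F1) turns the definition of the multiplier module into

$$M_C(A)=\{m\in M(C):mC\cup Cm\subseteq A\}.$$

Fix a strictly positive $u\in C$ and put $v=u^{1/2}$. By (F2), $vC\supseteq uC$ is dense in $C$. Hence $v$ has dense range in $H$, and, being self-adjoint, it is injective. So **$v$ can be cancelled on either side** of an identity in $B(H)$. In particular, $vdv$ determines $d$, and $vdv$ is self-adjoint exactly when $d$ is.

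## 3. Three lemmas

**Lemma 1.** *Let $a\in B(H)$ and $l\ge0$. Then $a=vdv$ for some $d\in B(H)$ with $\|d\|\le l$ if and only if*

$$|\langle a\xi,\eta\rangle|\le l\,\|v\xi\|\,\|v\eta\|\qquad(\xi,\eta\in H).$$

*If $a=a^*$, this is equivalent to $-lu\le a\le lu$.*

*Proof.* The displayed inequality says that the sesquilinear form $(v\xi,v\eta)\mapsto\langle a\xi,\eta\rangle$ on the dense subspace $vH$ has norm at most $l$. So the first claim is the Riesz representation of bounded forms. If $a=a^*$, the form is Hermitian, and by polarization its norm can be computed on the diagonal. There the inequality reads $|\langle a\xi,\xi\rangle|\le l\langle u\xi,\xi\rangle$. ∎

In particular,

$$\inf\{l>0:-lu\le vdv\le lu\}=\|d\|\qquad(d\in B(H)_h).\tag{1}$$

**Lemma 2.** *Let $m\in B(H)$ satisfy $Cm\subseteq vB(H)v$. Then the linear map $T:C\to B(H)$ defined by $cm=vT(c)v$ is bounded, and $m\in vB(H)v$.*

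*Proof.* If $c_n\to c$ and $T(c_n)\to d$, then $cm=vdv$, so $d=T(c)$. By the closed graph theorem, $T$ is bounded. Hence

$$|\langle e_\lambda m\xi,\eta\rangle|\le\|T\|\,\|v\xi\|\,\|v\eta\|.$$

Pass to the limit and apply Lemma 1. ∎

**Lemma 3.** *Suppose that $Cu\subseteq vB(H)v$. Then:*

*(i) $Cv=vC$, and $cv=v\theta(c)$ defines a bounded linear bijection $\theta:C\to C$.*

*(ii) If $d\in B(H)$ and $vdv\in M(C)$, then $d\in M(C)$.*

*Proof.* (i) Lemma 2 with $m=u$ gives a bounded map $\theta:C\to B(H)$ with $cu=v\theta(c)v$, that is, $cv=v\theta(c)$. For $x\in C$ we have $\theta(vx)=xv\in C$. Since $vC$ is dense in $C$, it follows that $\theta(C)\subseteq C$. Thus $Cv\subseteq vC$, and taking adjoints gives equality. By cancellation, $\theta$ is bijective.

(ii) By (i),

$$v(duC)=(vdv)\,vC=(vdv)\,Cv\subseteq Cv=vC.$$

So $duC\subseteq C$, and (F2) gives $dC\subseteq C$. The same argument applies to $d^*$, so $d\in M(C)$. ∎

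## 4. Proof of Theorem A

**(b) ⇒ (a).** The space $A=vDv$ is self-adjoint, and $A_h=vD_hv$. By (1), $u$ is an order unit, and the order unit norm of $vdv\in A_h$ is $\|d\|=\|vdv\|_A$.

**(a) ⇒ (b).** By Lemma 1, $A=A_h+iA_h\subseteq vB(H)v$. Since $Cu\subseteq A$, Lemma 3 applies. Put

$$D=\{d\in B(H):vdv\in A\}.$$

This is a self-adjoint subspace with $1\in D$ and $A=vDv$. Lemma 3(ii) gives $D\subseteq M(C)$. Lemma 3(i) gives $vCv=Cu\subseteq A$, so $C\subseteq D$. Every subspace between $C$ and $M(C)$ is a $C$-subbimodule. The norm identity is (1).

For the remaining assertions, assume (a) and keep this $D$.

**The multiplier module.** We have

$$vM(C)v\,C=vM(C)\,Cv=vCv\subseteq A.$$

Taking adjoints gives $C\,vM(C)v\subseteq A$, so $vM(C)v\subseteq M_C(A)$. Conversely, let $m\in M_C(A)$. Then $Cm\subseteq A\subseteq vB(H)v$. By Lemma 2, $m=vdv$ for some $d\in B(H)$, and $d\in M(C)$ by Lemma 3(ii).

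**The approximate ideal.** Since $1\in D\subseteq M(C)$, we have $DC=C$, and therefore

$$AC=vDvC=vDCv=vCv.\tag{2}$$

It remains to check that $\widetilde A_M=C$, that is, that $\|\cdot\|_M$ is equivalent to $\|\cdot\|$ on $A$.

Give $A$ the norm $|vdv|=\|d\|$. The involution is isometric for $|\cdot|$. It is bounded for $\|\cdot\|_A$ by the closed graph theorem, since $A\to C$ is continuous. The two norms agree on $A_h$, so taking real and imaginary parts shows that they are equivalent.

For $a\in A$ and $d\in D$ we have $a\cdot vdv=v\theta(a)dv$. As $1\in D$, left multiplication by $a$ on $(A,|\cdot|)$ has norm exactly $\|\theta(a)\|$. Taking adjoints, right multiplication by $a$ has norm $\|\theta(a^*)\|$. So $\|a\|_M$ is equivalent to $\max\{\|\theta(a)\|,\|\theta(a^*)\|\}$. This is equivalent to $\|a\|$, because $\theta$ is a bounded bijection of the Banach space $C$. Hence $E_A=AC=vCv$. ∎

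**Remark.** The one-sided formulas of [KM, Corollary 3.14] follow at once. Lemma 3(i) gives $E_A=uC=Cu$. Consequently $M(C)u\subseteq M_C(A)=vM(C)v$. Cancelling $v$ and taking adjoints gives $M(C)v=vM(C)$, so $M_C(A)=uM(C)=M(C)u$.

## 5. Two complements

Neither result in this section is needed for Theorem A.

### Ideals without a norm

**Corollary 4.** *Let $u\in C_+$ be strictly positive and put $v=u^{1/2}$. Then $u$ is an order unit of some self-adjoint ideal of $C$ if and only if $Cv=vC$. In that case these ideals are exactly the spaces $A=vDv$, where $D$ is any self-adjoint linear subspace with*

$$C+\mathbb C1\subseteq D\subseteq M(C).$$

*Each of them satisfies $AC=vCv$ and $M_C(A)=vM(C)v$.*

*Proof.* Let $A$ be a self-adjoint ideal with order unit $u$. In Section 4, the application of Lemma 3, the construction of $D$, the computation of $M_C(A)$, and (2) did not use the norm of $A$. So they apply unchanged.

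Conversely, let $Cv=vC$ and let $D$ be as stated. Then $vDv$ is a self-adjoint subspace of $C$ containing $u$, and $(vDv)C=vCv\subseteq vDv$. So it is an ideal, and $u$ is an order unit by (1). ∎

### Weighted C\*-algebras

The other main result of [KM] is proved there by extending the map $\pi$ below to $M_C(A)$, using strict continuity and strict completeness. We keep its first step, that the range of $\pi$ contains $C$, and then invert $\pi$ instead of extending it.

**Theorem B** (Kauppi–Mathieu [KM, Theorem 3.19]). *Let $A$ be a self-adjoint C\*-Segal algebra in $C$, and let $\pi:A\to M(C)$ be a positive isometric $C$-bimodule homomorphism. Then there is a positive central $w\in M(C)$ with $A=w\pi(A)$, $E_A=wC$ and $M_C(A)=wM(C)$.*

*Proof.* The set $I=\pi(A)\cap C$ is a closed ideal of $C$. Let $(f_\mu)$ be an approximate unit for it. For $x\in AC$ we have $\pi(x)\in I$, so

$$\|x-xf_\mu\|_A=\|\pi(x)-\pi(x)f_\mu\|\to0.$$

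Thus $xf_\mu\to x$ in $C$, and $x\in I$. Since $AC$ is dense in $C$, we get $I=C$, that is, $C\subseteq\pi(A)$.

The map $S=\pi^{-1}|_C:C\to A$ satisfies $xS(y)=S(xy)=S(x)y$. By (F1), there is $w\in M(C)$ with $S(c)=wc=cw$ for all $c\in C$. It is central, since $wsc=scw=swc$ for $s\in M(C)$ and $c\in C$. Applying $\pi$ to the positive element $(wc)^*(wc)=S(c^*w^*c)$ gives $c^*w^*c\ge0$ for all $c\in C$. Hence $w\ge0$.

For $a\in A$ and $c\in C$ we have $ac=S(\pi(ac))=w\pi(a)c$. So $a=w\pi(a)$, and $A=w\pi(A)$.

Let $m\in M_C(A)$. Then $x\pi(my)=\pi(xm)y$ for $x,y\in C$, so (F1) gives $s\in M(C)$ with $\pi(mc)=sc$ for all $c\in C$. Applying $S$ gives $m=ws$. Conversely, $wM(C)\subseteq M_C(A)$, because $w$ is central and $wC\subseteq A$.

Finally, $\|ab\|_A=\|a\pi(b)\|$ and $\|ba\|_A=\|\pi(b)a\|$ for $a,b\in A$. Since $C\subseteq\pi(A)$, this gives $\|a\|_M=\|a\|$. Every element of a C\*-algebra is a product of two elements [P, 1.4.5], so $\pi(A)C=C$. Hence $E_A=AC=w\pi(A)C=wC$. ∎
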